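\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\ENP}{{\sf E}^{\sf NP}}
\newcommand{\NTIME}{{\sf NTIME}}
\newcommand{\LCS}{\mathrm{LCS}}
\newcommand{\ED}{\mathrm{ED}}
\newcommand{\NAND}{\mathrm{NAND}}
\newcommand{\polylog}{\operatorname{polylog}}

\title{Simulating Formulas with Edit Distance, Without Slack\\
\Large Or: The Next Logarithm Shaved is a Lower Bound Made}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abboud, Hansen, Vassilevska Williams and Williams proved that computing Edit
Distance or LCS in time $n^2/\log^c n$, for $c$ around $10^3$, would give new
circuit lower bounds. Abboud and Bringmann lowered the exponent for LCS to
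$17+\eps$. The known algorithms stop at $2$.

We find the exact point at which this phenomenon begins, for the problem of
finding the closest of $K$ strings of length $m$ to a query, on a RAM with wide
$w$-bit words. We give an algorithm with running time
$Km^2(\log w)^{O(1)}/(w\log N)$, where $N=Km$. It combines the savings of the
Four Russians method and of bit-parallelism. We then prove that improving it by
a factor $\log^\eps N$, for any $\eps>0$, would give the first super-cubic
De~Morgan formula lower bound for $\ENP$. With words of logarithmic size, the
same lower bound follows from shaving $3+\eps$ logarithms from the search
problem, or $7+\eps$ logarithms from the Edit Distance or LCS of two strings.

The main tool is a version of Williams' algorithmic method with no polynomial
slack. In a suitable cost model, certifying unsatisfiability with
$2^n/n^{\eps}$ bit operations already implies a lower bound, because the saving
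can be applied again to its own computation.
\end{abstract}

\section{Introduction}

The Edit Distance and the Longest Common Subsequence (LCS) of two strings of
length $n$ can be computed in quadratic time, and two ways of doing slightly
better are known. Over a fixed alphabet, the Four Russians method gives
$O(n^2/\log^2 n)$ time~\cite{MP80}. Bit-parallelism gives $O(n^2/w)$ time on a
machine with $w$-bit words~\cite{Mye99}. Approximation has become much
faster~\cite{MR26,OAI26}, but exact computation has not.

The first explanation was the Strong Exponential Time Hypothesis~\cite{BI15},
which has since been reported false (see~\cite{Cla26,Agg26}). A sturdier one is
due to Abboud, Hansen, Vassilevska Williams and Williams~\cite{AHVW16}. They
showed that these problems can simulate branching programs and formulas. As a
result, shaving enough logarithms would prove circuit lower bounds that we do
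not know how to prove.

\paragraph{How many logarithms?}
The natural target is the cubic barrier. H{\aa}stad~\cite{Has98} proved an
$n^{3-o(1)}$ lower bound for De~Morgan formulas, and no $n^{3+\eps}$ bound is
known even for the class $\ENP={\sf TIME}[2^{O(n)}]^{\sf NP}$. The argument
of~\cite{AHVW16} needs about a thousand logarithms, and its authors expected
that far fewer should suffice. Abboud and Bringmann~\cite{AB18} showed that
$17+\eps$ logarithms suffice for LCS over a growing alphabet, and left an
efficient reduction to Edit Distance open.

Ten of these seventeen logarithms have nothing to do with strings. They are lost
in the passage from satisfiability algorithms to lower bounds~\cite{Wil13},
which asks for time $2^n/n^{10}$ rather than merely less than $2^n$. Better
gadgets cannot recover this loss. We show how to avoid it.

\paragraph{Our results.}
In \emph{Edit Distance Search} we are given a query $B$ and strings
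$A_1,\dots,A_K$, all of length at most $m$ over a fixed alphabet, and must
compute $\min_i\ED(A_i,B)$. In \emph{LCS Search} we must compute
$\max_i\LCS(A_i,B)$. We write $N=Km$. The case $K=1$ is the usual problem on two
strings. All algorithms are deterministic, and the lower bounds use an alphabet
of four letters.

Our first result is that the two classical speedups multiply.

\begin{theorem}\label{alg}
There is a $\delta>0$ such that, for $\log N\le w\le\min(m,N^\delta)$, Edit
Distance Search and LCS Search can be solved with $w$-bit words in time
\[
O\!\left(\frac{Km^2\,(\log w)^{O(1)}}{w\log N}\right).
\]
\end{theorem}

For two strings of length $n$ and $w=\log^C n$ with $C>1$, this beats both
$n^2/w$ and $n^2/\log^2n$. Our main result says that the exponent of $\log N$
cannot be raised at all without a breakthrough.

\begin{theorem}[Main]\label{main}
For all $c>\eps>0$ there is a constant $C$ such that the following holds.
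Suppose that Edit Distance Search or LCS Search can be solved in time
$O(Km^2/(w\log^c N))$ whenever $\log^C N\le w\le m\le\log^{2C}N$. Then $\ENP$
does not have De~Morgan formulas of size $O(n^{c+2-\eps})$.
\end{theorem}

Theorem~\ref{alg} satisfies the hypothesis for every $c<1$. The two theorems
together therefore recover H{\aa}stad's exponent $3$ for $\ENP$, with nothing to
spare.

\begin{corollary}
Improving the running time in Theorem~\ref{alg} by a factor $\log^\eps N$, for
any $\eps>0$, implies that $\ENP$ does not have De~Morgan formulas of size
$O(n^{3+\eps/2})$.
\end{corollary}

For the usual word size we obtain the following.

\begin{theorem}\label{small}
Let $\eps>0$, and consider machines with words of $\Theta(\log N)$ bits.
\begin{enumerate}
\item For every $c\ge2+\eps$ there is a $C$ such that, if either search problem
can be solved in time $O(Km^2/\log^cN)$ for $\log^CN\le m\le\log^{2C}N$, then
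$\ENP$ does not have formulas of size $O(n^{c-\eps})$.
\item If $c\ge6+\eps$ and the Edit Distance or LCS of two strings of length at
most $m$ can be computed in time $O(m^2/\log^cm)$, then $\ENP$ does not have
formulas of size $O(n^{c-4-\eps})$.
\end{enumerate}
\end{theorem}

Thus $7+\eps$ logarithms break the cubic barrier for a single pair of strings,
in place of $17+\eps$ for LCS and about $10^3$ for Edit Distance.

\paragraph{What remains open.}
These results fall short of the two larger goals in this area. We prove no new
unconditional lower bound, and we do not beat $n^2/\log^2n$ with logarithmic
words. Our threshold is exact only for search with short queries and wide words.
With logarithmic words, the gap is between $2$ and $3$ logarithms for search,
and between $2$ and $7$ for a single pair.

\paragraph{Technical remarks.}
The usual proof that fast satisfiability algorithms give lower bounds uses the
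algorithm once. It encodes a long computation by local constraints, compresses
the solution into a small formula, and checks the constraints quickly. The
saving must pay for the whole encoding.

We use the algorithm many times. Its run is itself a computation, shorter than
the previous one by a small factor, so we compress and check that run in the
same way. The savings multiply, and the cost of the first encoding is paid only
once. This needs a notion of computation that is preserved from round to round
almost without overhead. We use systems of constraints on long bit vectors. The
wiring between vectors is arbitrary and is written down explicitly, which is
affordable because the vectors are long. With wide words, a step of a RAM costs
only a few constraints. With logarithmic words, checking memory accesses costs
one more logarithm, which accounts for the gap in Theorem~\ref{small}(1).

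We also need a reduction that spends almost constant area of the dynamic
programming table per leaf and per assignment. In ours, one string holds a
counter and the other holds the formulas. Matching the second string greedily
into the first evaluates the formulas, and the starting point determines the
assignment.

\paragraph{Previous work.}
The framework is that of Williams~\cite{Wil13}. The constraints were made local
in~\cite{BV14,JMV15}, where a large polynomial saving is still needed. Speedups
are iterated, in other ways, in time-space lower bounds~\cite{LV99}, in the
construction of rigid matrices~\cite{AC19}, and in self-improvement for circuit
analysis~\cite{Wil24}. Our compression step is Andreev's composition with
parity~\cite{And87}, followed by shrinkage. Order-preserving programs for
formulas are related to those of~\cite{BLMS98}, and subsequence matching was
shown hard under Orthogonal Vectors in~\cite{BGMSW22}. Theorem~\ref{alg} rests
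on the Monge property of alignment graphs~\cite{AALM90} and on Tiskin's
linear-size representation of their distance matrices~\cite{Tis08}.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} defines vector systems and shows how they express
computations. Section~\ref{sec:red} gives the reduction to Edit Distance and
LCS. Section~\ref{sec:boot} proves the connection to lower bounds without slack,
and Section~\ref{sec:clb} derives Theorems~\ref{main} and~\ref{small}.
Section~\ref{sec:alg} proves Theorem~\ref{alg}.

\section{Formulas, Machines and Vector Systems}\label{sec:prelim}

Logarithms are to base two. A \emph{formula} is a binary tree of AND and OR
gates with literals at its leaves. Its size is the number of leaves, and $L(f)$
is the least size of a formula for $f$. A $p$-random restriction leaves each
variable free with probability $p$, and otherwise fixes it to a random bit. We
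use the shrinkage theorem in the form proved by Tal~\cite{Has98,Tal14}: for a
$p$-random restriction $\rho$,
\begin{equation}\label{shrink}
\mathbb{E}\,[L(f|_\rho)]=O\big(p^2L(f)+p\sqrt{L(f)}\big).
\end{equation}

A \emph{word RAM} has a fixed program, a constant number of registers, loads,
stores, branching on zero, and a finite set of word operations. Much as
in~\cite{AB18}, we require each operation to have Boolean circuits of size
$w(\log w)^{O(1)}$, constructible in time $w^{O(1)}$. This covers bitwise
operations, shifts, addition, multiplication and division. Input strings are
packed into words.

Our proofs also build \emph{procedures}. These are nondeterministic RAM programs
with $O(n)$-bit words, where $n$ is the main parameter. A procedure with running
time $t\le2^{O(n)}$ can be simulated by a nondeterministic multitape Turing
machine in time $O(tn^{b_1})$, for an absolute constant $b_1$~\cite{GS89}.
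Statements about procedures are meant for all large $n$.

Fix $r\le n$ and let $R=2^r$. A \emph{vector} is a function
$v:\{0,1\}^r\to\{0,1\}$, that is, a string of $R$ bits.

\begin{definition}[Vector systems]
A \emph{vector system} has variables that range over vectors, and two kinds of
constraints.
\begin{itemize}
\item A \emph{gate} requires either $u(y)=\NAND(v(y),v'(y))$ for all $y$, or
$u(y)=v(y\oplus e_h)$ for all $y$, where $e_h$ is a unit vector.
\item A \emph{pin} requires $u(y)=\beta$ for one given $y$ and one given bit
$\beta$.
\end{itemize}
The \emph{size} of a system is its number of variables plus its number of gates.
A variable that is fixed by $R$ pins is a \emph{constant}.
\end{definition}

Pins are not counted in the size. They are paid for by the time needed to write
them down.

\begin{definition}
A procedure \emph{certifies} a statement \emph{with size $T$} if every branch
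either rejects or outputs a vector system of size at most $T$, and some output
is satisfiable exactly when the statement is true.
\end{definition}

\begin{lemma}[Packing]\label{pack}
Let $\Gamma$ be a circuit of size at most $\ell R$ whose inputs are the entries
of at most $\ell$ vectors. The following hold after $(\ell R)^{O(1)}$
preprocessing time.
\begin{enumerate}
\item There is a system of size $(\ell r)^{O(1)}$ such that a value of the input
vectors extends to a solution if and only if $\Gamma$ accepts it. All its pins
belong to constants, which different copies of the system can share.
\item If $\Gamma$ has depth at most $\ell$, possibly with many outputs, then a
RAM with $w\ge R$ can evaluate it in $(\ell r)^{O(1)}$ steps.
\end{enumerate}
\end{lemma}

\begin{proof}
Rewrite $\Gamma$ with NAND gates of fan-out at most two. This multiplies the
size by $O(1)$ and the depth by $O(\log(\ell R))$. Store the values of all nodes
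in $O(\ell)$ vectors. The wires from one vector to the left operands of another
split into two partial injections, and the same holds for right operands. Extend
each injection to a permutation of $\{0,1\}^r$.

Every such permutation is a product of $2r-1$ stages, each of which swaps some
of the pairs $\{y,y\oplus e_h\}$ for a single $h$~\cite{Ben65}. A stage costs
$O(1)$ gates and one constant mask. By permuting, masking and taking ORs, we
form the vectors of left and right operands with $O(\ell^2r)$ gates.

For (1), use masks to require that every gate position holds the NAND of its
operands, and that the output position holds $1$. For (2), recompute all gate
positions from their operands, once for each unit of depth, and then permute the
outputs into place. On a RAM, the map $y\mapsto y\oplus e_h$ is applied to a
vector with two shifts and two masks.
\end{proof}

The next three lemmas turn computations into vector systems.

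\begin{lemma}[Turing machines]\label{tm}
There is an absolute constant $b_0$ with the following property. Let
$n\le R\le2^{n/b_0}$, let $T_0=\lceil 2^nn^{b_0}/R\rceil$, and let
$\mathcal L\in\NTIME[2^n]$. Some procedure, given $x\in\{0,1\}^n$ and $r$, runs
in time $T_0n^{b_0}$ and certifies $x\in\mathcal L$ with size $T_0$.
\end{lemma}

\begin{proof}
Take a multitape machine for $\mathcal L$. Cut its tapes into blocks of $R$
cells and its run into phases of $R$ steps. During a phase, each head stays
within its initial block and the two neighboring blocks. The procedure guesses
the state and the head positions at every phase boundary, and checks that they
begin correctly and end in acceptance.

For each phase it creates $O(1)$ variables for the nondeterministic choices and
for the final contents of these blocks. The initial contents of a block are the
variables from the last earlier phase that involved it. If there is no such
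phase, they are constants, describing either the input block or a blank block.
One more variable holds the two states and the head offsets in its first $O(r)$
coordinates, which are pinned.

A circuit of size $Rr^{O(1)}$, constructible in time $R^{O(1)}$, checks one
phase~\cite{PF79}. By Lemma~\ref{pack}, each of the $O(2^n/R)$ phases adds
$r^{O(1)}$ to the size and $n^{O(1)}$ to the time. For large $b_0$, the
$R^{O(1)}$ preprocessing time is at most $T_0$.
\end{proof}

\begin{lemma}[Wide words]\label{wide}
Let $r=O(\log n)$. Consider an algorithm with word size $w=R$ that halts within
$\tau\le2^{O(n)}$ steps on a given input of $I\le\tau$ words. A procedure can
certify that it outputs a given value, with size $\tau r^{O(1)}$ and in time
$O(\tau n^2+IR)+R^{O(1)}$.
\end{lemma}

\begin{proof}
Treat the input as $I$ initial stores, whose addresses and values are constants.
Guess the instruction executed in each step, and check that the sequence follows
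the program. Guess also the order of all memory accesses by address, with ties
marked and ordered by time.

Create a new variable for the result of each word operation. A load reuses the
variable of the last earlier store in its class of ties, or the zero constant if
there is none. By Lemma~\ref{pack}, size $r^{O(1)}$ suffices to check one word
operation, one branch, or the output. It also suffices to check that two
consecutive addresses in the guessed order are equal or increasing, as claimed.
These checks can all be satisfied precisely when the guesses describe the true
run and the run has the given output.
\end{proof}

\begin{lemma}[Logarithmic words]\label{narrow}
Consider an algorithm with words of $O(n)$ bits that halts within
$\tau\le2^{O(n)}$ steps on each of $R$ given inputs of $I\le\tau$ words. A
procedure can certify that it outputs a given value on all of them, with size
$O(\tau n^2)$ and in time $(\tau+IR)n^{O(1)}$, where the exponent is absolute.
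\end{lemma}

\begin{proof}
We first build a nondeterministic circuit for one run. It guesses the registers
after every step and checks each step with $O(n^2)$ gates. Every memory access,
including the initial stores, gives an $O(n)$-bit record of its address, time,
type and value.

The records pass through a Bene\v{s} network with guessed switch settings, which
has $O(\tau n)$ switches of $O(n)$ gates each. The circuit checks that they come
out sorted by address and time. It also checks that each load returns the value
in the preceding record with the same address, or zero if there is none. The
circuit has $O(\tau n^2)$ gates.

Now create one vector variable per wire, with one coordinate per run. Pin the
inputs and the output wire.
\end{proof}

\section{A Reduction to Edit Distance and LCS}\label{sec:red}

\begin{lemma}\label{red}
Let $2\le S\le R=2^r$. There are a string $B$ over $\{0,1,\#,\$\}$ of length
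$m$, with $R\le m=O(Rr\log^3S)$, and an integer $\theta$, such that the
following holds. Any list of at most $R/S$ formulas of size at most $S$ over $r$
variables can be turned into a string $A$ of length at most $m$ with
\[
\LCS(A,B)=\theta+\sigma\qquad\text{and}\qquad\ED(A,B)=m-\theta-\sigma .
\]
Here $\sigma=1$ if some formula in the list is satisfiable, and $\sigma=0$
otherwise. Both strings and $\theta$ can be computed in time $mr^{O(1)}$.
\end{lemma}

The rest of this section proves the lemma. Let $\Phi$ be the OR of the formulas.
It has at most $R$ leaves. For an integer $y$, let $\Phi(y)$ be its value on the
binary digits of $y\bmod R$.

\paragraph{Monotone programs.}
A \emph{program of width $D$} has states $0,\dots,D$, starts in state $0$, and
consists of two kinds of instructions. A \emph{move} applies a non-decreasing
map to the state. A \emph{test} $(u,\lambda)$, where $u<D$ and $\lambda$ is a
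literal, changes state $u$ to $u+1$ if $\lambda$ is false, and otherwise does
nothing. The program \emph{computes} $f$ if it ends in state $0$ when $f$ is
true and in state $1$ when $f$ is false. A literal has a program of width $1$,
and so does the constant true.

\begin{claim}\label{comb}
If $f$ and $g$ have programs of widths $D_f$ and $D_g$, then $f\wedge g$ and
$f\vee g$ have programs of width $\max(D_f,D_g+1)$ that test the literals of the
first program and then those of the second.
\end{claim}

\begin{proof}
A program can be run on an interval of states while all other states stay fixed,
and its moves remain non-decreasing. First run the program for $f$.

For $f\wedge g$, move all positive states to $D_g+1$, run the program for $g$ on
$0,\dots,D_g$, and move all positive states to $1$. For $f\vee g$, run the
program for $g$ on $1,\dots,D_g+1$. Then move states $0$ and $1$ to $0$, and all
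others to $1$.
\end{proof}

\paragraph{Reading from a counter.}
The leaf evaluated at time $t$, for $0\le t<R$, will see the bits of
$j=(y+t)\bmod R$ instead of those of $y$. A literal on bit $i$ of $y$ says that
$J=j\bmod2^{i+1}$ lies in a certain cyclic interval, which depends on $t$. It is
therefore the AND or the OR of two comparisons $J\ge\alpha$ and $J\le\alpha'$,
with $0\le\alpha,\alpha'<2^{i+1}$.

To compute $J\ge\alpha$, start with true and, for $h=0,\dots,i$, combine with
bit $h$ of $j$. Use AND if bit $h$ of $\alpha$ is $1$, and OR otherwise. The
comparison $J\le\alpha'$ is the same with all bits complemented. By
Claim~\ref{comb}, each comparison has width $2$. So the leaf has a program of
width $3$ that makes two passes over the bits of $j$ in increasing order, with
at most one test per bit in each pass.

Inside each formula, apply Claim~\ref{comb} with the larger subformula first. By
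induction on the size, the width is at most $3+\log S$. Then add the formulas to
the disjunction one at a time. This fixes the time $t$ of every leaf, and gives
a program for $\Phi$ of width
\[
D=4+\lceil\log S\rceil .
\]
By composing consecutive moves, we may assume that no two moves are adjacent.

\paragraph{The counter string.}
Let $Q=2D(D+1)$, $\Delta=3D$ and $\Pi=4r(Q+1)\Delta$. We define a two-sided
infinite string made of \emph{slots}, indexed by the integers. An \emph{open}
slot is the word $10$, and a \emph{closed} slot is the word $0$. Slots
$j\Pi,\dots,(j+1)\Pi-1$ form \emph{period} $j$, and every period is followed by
one $\#$.

A slot whose index is $-1$ modulo $\Delta$ is a \emph{site}. All other slots are
open. The $4r(Q+1)$ sites of period $j$ form two identical passes. A pass goes
through the bits of $j\bmod R$ in increasing order, and through the two literals
of each bit. For each literal it has $Q$ closed sites, followed by one site that
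is open exactly when the literal is true.

\paragraph{Greedy matching runs the program.}
We build a binary string $Z$ and match it greedily, as a subsequence, from the
start of period $y$. The \emph{pointer} is at slot $p$ if all earlier slots have
been consumed and no letter of slot $p$ has. The word $0$ advances the pointer
by one slot. The word $10$ advances it by one slot if the current slot is open,
and by two if it is closed, since the next slot is then open.

We keep the pointer at slot $y\Pi+b+x$. Here $b$ does not depend on $y$, and
$x\in\{0,\dots,2D\}$ is the current state. Initially $b=x=0$. Each appended word
$0$ or $10$ increases $b$ by one. Sites are numbered relative to slot $y\Pi$.

A \emph{push} at $u<2D$ using a site $s\ge b+u$ appends the word $0$ until
$b+u=s$, and then appends $10$. At that moment $s$ is the only site among
$b,\dots,b+2D$, because $\Delta>2D$. So the push changes state $u$ to $u+1$ if
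the site is closed, and has no other effect on the state.

A test of the leaf with time $t$ is one push. It uses the site of its literal,
in the appropriate pass of period $y+t$.

A move $g$ is performed with closed sites. For $z=D,D-1,\dots,0$, push at
\[
z,\ z+1,\ \dots,\ D+g(z)-1 .
\]
A state $x\le D$ is untouched in the rounds $z>x$. It travels to $D+g(x)$ in
round $z=x$. It is untouched afterwards, because $g$ is non-decreasing. We then
add $D$ to $b$, so that the state becomes $g(x)$. A move takes between $1$ and
$Q$ pushes, and uses the $Q$ closed sites just before the site of the next test.
A move at the end of the program uses the first sites of period $y+R$.

These sites are always available. After a push using site $s$, and the addition
of $D$ if a move ends there, we have $b\le s+1+D$. Hence $b+u\le s+\Delta$ for
the next push. For the first push, $u\le\Delta-1$.

Finally, append the word $0$ until $b=(R+1)\Pi$. This defines $Z$, and
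$|Z|\le2(R+1)\Pi$. We have shown that
\begin{equation}\label{end}
\text{from the start of period $y$, the matching of $Z$ ends at slot }
(y+R+1)\Pi+1-\Phi(y).
\end{equation}

\begin{claim}\label{skip}
Let $Z'$ be obtained from $Z$ by deleting $k$ letters. Any embedding of $Z'$
that begins at or after the start of period $y$ ends no earlier than the greedy
matching of $Z$ from the start of period $y-k$.
\end{claim}

\begin{proof}
Let $p_y(i)$ be the position in the string after greedily matching $i$ letters
of $Z$ from period $y$. The positions $p_{y-1}(i)$ and $p_y(i)$ are at least
$\Pi-2D-2>2$ slots apart, and one letter advances a position by at most two
slots. Hence $p_{y-1}(i+1)\le p_y(i)$.

Suppose that $k'$ of the first $i$ letters of $Z$ were deleted. We claim that
the embedding has then reached at least $p_{y-k'}(i)$. A deleted letter
preserves this bound by the inequality above. A matched letter preserves it
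because the next occurrence of a letter is non-decreasing in the starting
position.
\end{proof}

\paragraph{Choosing the starting point.}
Let $M=2R+1$. Let $B_0$ consist of periods $0,\dots,M-1$ with their $M$ letters
$\#$, and let $A_0=\#^MZ\,\#^M$. Give the letters $0$ and $1$ weight two, and
give $\#$ weight one.

\begin{claim}\label{weight}
The heaviest common subsequence of $A_0$ and $B_0$ has weight $2|Z|+R+\sigma$.
\end{claim}

\begin{proof}
For $0\le y<R$, match the first $y$ letters $\#$ of $B_0$, and then match $Z$
greedily. By~\eqref{end} this ends within $B_0$, after $y+R+1-\Phi(y)$ of its
letters $\#$. Matching the remaining ones gives weight $2|Z|+R+\Phi(y)$.

Conversely, a common subsequence has the form $\#^yZ'\#^{y'}$, where $Z'$ is
obtained from $Z$ by deleting some number $k$ of letters. The part $Z'$ begins
at or after the start of period $y$. By Claim~\ref{skip} and~\eqref{end},
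\[
y'\le M-\big(y-k+R+1-\Phi(y-k)\big).
\]
So the weight is at most $2(|Z|-k)+R+k+\Phi(y-k)\le2|Z|+R+\sigma$.
\end{proof}

Let $A_1$ and $B_1$ be $A_0$ and $B_0$ with every $0$ and $1$ written twice.
Their LCS equals the weight in Claim~\ref{weight}, since repeating each letter
according to its weight reduces weighted LCS to LCS~\cite{ABV15}. Put
$\beta=4(R+1)\Pi$ and $e=\beta-2|Z|\ge0$, and define
\[
A=\$^{e}A_1,\qquad B=\$^{\beta+M}B_1\,\$^{M},\qquad\theta=\beta+R .
\]
The string $B$ does not depend on the formulas, and
$|A|=\beta+2M\le|B|=O(R\Pi)$. Removing the common prefix $\$^e$ shows that
$\LCS(A,B)=e+\LCS(A_1,B_1)=\theta+\sigma$.

In any edit script, each unmatched letter of $B$ costs one operation. Hence
$\ED(A,B)\ge|B|-\LCS(A,B)$. In the optimal alignment described above, the only
unmatched letters of $A$ are at most $M$ letters $\#$ at each end of $A_1$.
Substitute these by unused letters $\$$ at the two ends of $B$, and insert the
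other unmatched letters of $B$. This attains the bound, and proves
Lemma~\ref{red}.\qed

\section{Any Polynomial Saving Implies Circuit Lower Bounds}\label{sec:boot}

Exhaustive search certifies that $T$ formulas of size $S$ over $r$ variables are
unsatisfiable with size $O(TS)$. Size $T$ corresponds to one bit operation per
assignment. We show that going below this by any power of $n$ gives a lower
bound.

\begin{theorem}\label{boot}
For all constants $a\ge2$ and $b$ there is a constant $C$ such that the
following holds for every $\eta>0$. Let $r=r(n)$ be computable in time
$n^{O(1)}$, with $C\log n\le r\le n/C$ for large $n$, and let
\[
S=\lceil n^{a-2}r^2\log^3n\rceil .
\]
Suppose there is a procedure that takes $n$ and a list of $T$ formulas of size
at most $S$ over $r$ variables, where $2^{n/2}\le T\le2^n$, runs in time $Tn^b$,
and certifies with size $T/n^\eta$ that all of the formulas are unsatisfiable.
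Then $\ENP$ does not have formulas of size $O(n^a)$.
\end{theorem}

\begin{proof}
We may take $a$ and $\eta$ rational. Assume that every language in $\ENP$ has
formulas of size $O(n^a)$. By the nondeterministic time hierarchy~\cite{Zak83},
there is a language $\mathcal L\in\NTIME[2^n]\setminus\NTIME[2^n/n]$. We will
put $\mathcal L$ in $\NTIME[2^n/n]$.

Let $T_0$ be as in Lemma~\ref{tm}, and let $T_{j+1}=\lfloor T_j/n^\eta\rfloor$.
If $C$ is large, then $2^{n/2}\le T_j\le2^n$ for every fixed $j$ and all large
$n$. We construct procedures $V_0,V_1,\dots$ such that $V_j$ certifies
$x\in\mathcal L$ with size $T_j$. Each $V_j$ will output at most
$T_0n^{\max(b,b_0)}$ pins and run in time $O_j(T_0n^{b'})$, where
$b'=a+b+b_0+O(1)$. Lemma~\ref{tm} provides $V_0$. Suppose that $V_j$ has been
constructed.

\begin{claim}\label{compress}
For all large $n$ and all $x\in\mathcal L$ of length $n$, some output of $V_j$
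has a solution in which every vector is computed by a formula of size at most
$S/6$.
\end{claim}

\begin{proof}
Let $q=\lceil n/r\rceil$. Define a language on inputs $(x,g,z_1,\dots,z_r)$,
padded to length $4n$, where $x,g\in\{0,1\}^n$ and $z_i\in\{0,1\}^q$. Find the
lexicographically first pair consisting of a branch of $V_j$ on $x$ and a
solution of the system that it outputs. Let $v_g$ be the $g$-th vector of this
solution, and output
\[
v_g(\oplus z_1,\dots,\oplus z_r),
\]
where $\oplus z_i$ is the parity of $z_i$. Output $0$ if there is no such pair
or no such vector. The pair has length $2^{O(n)}$ and can be checked in time
$2^{O(n)}$, so prefix search puts the language in $\ENP$. It therefore has
formulas of size $O(n^a)$.

Fix $x$ and $g$, and apply a $p$-random restriction to the $z_i$, with
$p=\min(1,\ln(2r)/q)$. With probability at least $1/2$, every $z_i$ keeps a free
variable. By~\eqref{shrink} and Markov's inequality, with probability at least
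$2/3$ the restricted function has a formula of size
\[
O(p^2n^a+pn^{a/2})=O(n^{a-2}r^2\log^2n).
\]
Choose a restriction for which both events occur, and fix all but one free
variable in each $z_i$. What remains is $v_g$, up to negations of its inputs.
The size is at most $S/6$ for large $n$.
\end{proof}

\paragraph{One round.}
The procedure $V_{j+1}$ first runs $V_j$. It then guesses a formula $F_u$ of
size at most $S/6$ for every variable $u$ of the resulting system. It checks
each pin by evaluating a formula at one point, and rejects if a pin fails.

Next it writes down, for each gate, a formula that is true where the gate is
violated. For a gate $u=\NAND(v,v')$ this is
\[
(F_u\wedge F_v\wedge F_{v'})\ \vee\
\big(\neg F_u\wedge(\neg F_v\vee\neg F_{v'})\big).
\]
For a gate $u(y)=v(y\oplus e_h)$ it is the exclusive OR of $F_u$ and the formula
obtained from $F_v$ by negating variable $h$. Both have size at most $S$. It
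pads this list to length $T_j$ with unsatisfiable formulas, runs the procedure
from the hypothesis, and outputs the system that this procedure produces.

If that system is satisfiable, then the guessed formulas define a solution of
the system of $V_j$, so $x\in\mathcal L$. Conversely, if $x\in\mathcal L$, then
Claim~\ref{compress} gives a branch with a satisfiable output. The new system
has size at most $T_{j+1}$ and at most $T_jn^b$ pins. Since $S\le n^{a+1}$, the
round adds $O(T_0n^{b'})$ to the running time.

\paragraph{The end of the iteration.}
Let $J$ be a constant with $\eta J\ge b_0+b_1+3$. To decide $\mathcal L$, run
$V_J$, guess a solution of its output bit by bit, and check it. This takes time
\[
O(T_0n^{b'}+T_JR)=O\big(2^nn^{b_0+b'}/R+2^n/n^{b_1+3}\big).
\]
We have $R\ge n^C$. If $C\ge b_0+b'+b_1+3$, the time is $O(2^n/n^{b_1+3})$. A
multitape simulation then shows that $\mathcal L\in\NTIME[2^n/n]$, a
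contradiction.
\end{proof}

\section{Faster Edit Distance Implies Circuit Lower Bounds}\label{sec:clb}

We now verify the hypothesis of Theorem~\ref{boot}. In each case we divide the
given formulas into groups of at most $\lfloor R/S\rfloor$ and apply
Lemma~\ref{red} to every group. All groups share the same string $B$. The
formulas are all unsatisfiable if and only if every resulting string has LCS
$\theta$ with $B$, or equivalently Edit Distance $m-\theta$. Otherwise, some
string does better by one.

The strings have total length $O(TSr\log^3S)$. In all three cases, the procedure
runs in time $Tn^b$ for a constant $b$ that depends only on $c$. We choose $C$
after $b$. It is an integer, large enough for Theorem~\ref{boot}, and at least
$c+5$.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $a=c+2-\eps$ and $r=\lceil(C+1)\log n\rceil$, so that
$S=n^{c-\eps}\polylog n\le R$. Form one search instance from all the groups. It
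has $K=O(TS/R)$ strings of length at most $m=R\polylog n$.

We have $n/2\le\log N\le2n$, so the word size $w=R$ satisfies
$\log^CN\le w\le m\le\log^{2C}N$. The assumed algorithm takes
\[
\tau=O\!\left(\frac{Km^2}{Rn^c}\right)=\frac{TS\polylog n}{n^c}
=\frac{T\polylog n}{n^{\eps}}
\]
steps. This bound exceeds the number $O(N/R)$ of input words, because
$m\ge n^{c+1}$. By Lemma~\ref{wide}, we can certify that the algorithm outputs
$\theta$, or $m-\theta$, with size $\tau r^{O(1)}\le T/n^{\eps/2}$. The time is
$Tn^{c+O(1)}$, since $R^{O(1)}$ is negligible compared with $T$.
Theorem~\ref{boot} applies with $\eta=\eps/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{small}]
For (1), let $a=c-\eps$ and $r=\lceil(C+1)\log n\rceil$. Distribute the groups
over $R$ search instances, each with $K=O(TS/R^2)$ strings. Then
$n/3\le\log N\le2n$, and $m$ lies in the required range. Each instance takes
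$\tau=O(Km^2/n^c)$ steps. Lemma~\ref{narrow} certifies all the answers with size
\[
O(\tau n^2)=TS\,n^{2-c}\polylog n=Tn^{a-c}\polylog n\le T/n^{\eps/2}.
\]

For (2), let $a=c-4-\eps$ and $r=\lfloor n/C\rfloor$. Now $S=n^a\polylog n$,
$m=Rn\polylog n$ and $\log m=\Theta(n)$. Each group gives one pair of strings,
which takes $\tau=O(m^2/n^c)$ steps. Since $T\ge R^2$, the pairs fit into
$O(TS/R^2)$ batches of $R$, where we fill the last batch with repetitions. Apply
Lemma~\ref{narrow} to each batch. The total size is
\[
O\!\left(\frac{TS}{R^2}\cdot\frac{m^2}{n^c}\cdot n^2\right)
=Tn^{a+4-c}\polylog n\le T/n^{\eps/2}.
\]
In both cases the time is $Tn^{c+O(1)}$, and Theorem~\ref{boot} applies.
\end{proof}

\section{Combining Four Russians with Bit-Parallelism}\label{sec:alg}

It remains to prove Theorem~\ref{alg}. We treat Edit Distance. For LCS, use
substitution cost $2$, which makes the distance equal to $|A|+|B|-2\LCS(A,B)$.

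Let $\Sigma$ be the alphabet and let $k=\lfloor\frac14\log_{|\Sigma|}N\rfloor$,
so that $k\le w$. Cut every $A_i$ into pieces of length at most $k$, and cut $B$
into pieces of length at most $w$. This divides each dynamic programming table
$H$ into $O(m^2/(kw))$ blocks. Adjacent entries of $H$ differ by at most one, so
the differences along the boundary of a block fit in $O(1)$ words.

Over all $K$ tables there are only $O(N^{1/4}m/w)$ kinds of blocks. We
preprocess each kind in time $w^{O(1)}$. We then show how to get from the left
and top sides of a block to its bottom and right sides in $(\log w)^{O(1)}$
steps. For small $\delta$, this gives the stated running time. The final
distance is recovered by summing the differences along the last row.

\paragraph{A short description of a block.}
Let $x_0,\dots,x_d$ be the vertices on the left and top sides, and let
$y_0,\dots,y_d$ be those on the bottom and right sides. Both lists run from the
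bottom-left corner to the top-right corner, and $d\le2w$. Take the alignment
graph of the block, and allow its horizontal and vertical edges to be used in
both directions at cost $1$. Let $M(p,q)$ be the distance from $x_p$ to $y_q$.
Then
\begin{equation}\label{step}
H(y_q)=\min_p\big(H(x_p)+M(p,q)\big).
\end{equation}
Indeed, $H$ grows along each edge by at most the cost of that edge, and an
optimal path to $y_q$ enters the block at some $x_p$.

For $p<p'$ and $q<q'$, planarity forces a path from $x_p$ to $y_{q'}$ to meet a
path from $x_{p'}$ to $y_q$. Exchanging their tails gives
\begin{equation}\label{monge}
M(p,q)+M(p',q')\le M(p,q')+M(p',q).
\end{equation}
The integers
\[
M(p,q-1)+M(p-1,q)-M(p-1,q-1)-M(p,q)
\]
are therefore nonnegative. Their sum telescopes, and is at most
$M(d,0)+M(0,d)\le2d$. Regard them as the multiplicities of at most $2d$ points
in $\{1,\dots,d\}^2$. Then
\[
M(p,q)=M(p,0)+M(0,q)-M(0,0)-\#\{\text{points in }[1,p]\times[1,q]\}.
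\]
We store the first row and column of $M$, together with a range tree for the
points. This takes $w(\log w)^{O(1)}$ bits, and gives any entry of $M$ with
$(\log w)^{O(1)}$ accesses.

\paragraph{Crossing a block.}
By~\eqref{monge}, the least $p$ that attains the minimum in~\eqref{step} is
non-decreasing in $q$. Find it for the middle value of $q$, and continue on the
two halves with the resulting ranges of $p$. There are $O(\log d)$ rounds. Each
round evaluates $O(d)$ entries of $M$ and takes minima over segments.

Prefix sums convert between the differences on the boundary and values relative
to $H(x_0)$. So the whole step is a parallel algorithm with $O(w)$ processors,
$w(\log w)^{O(1)}$ bits of memory, and running time $(\log w)^{O(1)}$.

Such an algorithm has a circuit of size $w(\log w)^{O(1)}$ and depth
$(\log w)^{O(1)}$. To simulate one parallel memory access, sort the requests
together with the memory cells using Batcher's network~\cite{Bat68}, copy values
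by a prefix computation, and sort back. The stored description is part of the
input of the circuit, so one circuit serves all blocks.

Apply Lemma~\ref{pack}(2), with $R$ the largest power of two that is at most
$w$. The circuit can be evaluated in $(\log w)^{O(1)}$ word operations. Fetching
the description of the block takes $(\log w)^{O(1)}$ loads. This proves
Theorem~\ref{alg}.\qed

\end{document}
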